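\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bH}{{\bs H}}
\newcommand{\bV}{{\bs V}}
\newcommand{\bN}{{\bs N}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bv}{{\bs v}}
\newcommand{\by}{{\bs y}}
\newcommand{\bz}{{\bs z}}
\newcommand{\bmu}{{\bs\mu}}
\newcommand{\dn}{\partial_{\bs\nu}}
\newcommand{\R}{\mathbb R}

\title{A short existence proof for the Cahn--Hilliard equation\\ on the boundary coupled with\\ an Allen--Cahn equation in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
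\maketitle

\begin{abstract}
Colli and Fukao proved the existence of solutions to a transmission problem
which couples a Cahn--Hilliard equation on the boundary of a domain with the
Laplace and Allen--Cahn equations inside, for general maximal monotone
nonlinearities. We give an elementary proof of their theorem, with the same
assumptions and the same regularity. The solution is obtained by a single
passage to the limit from an ordinary differential equation with Lipschitz
right-hand side. No smoothing of the data, discretization, or existence theorem
for a nonlinear partial differential equation is needed. The continuous
dependence estimate is proved as well.
\end{abstract}

\section{Introduction}

Fix $T,\tau>0$ and a bounded domain $\Omega\subset\R^d$, $d=2$ or $3$, with
smooth boundary $\Gamma$. On $\Sigma:=\Gamma\times(0,T)$ we consider the system
of Cahn--Hilliard type
\begin{gather}
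 \partial_tu_\Gamma+\dn\mu-\Delta_\Gamma\mu_\Gamma=0,\label{P1}\\
 \mu_\Gamma=\dn u-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)-f_\Gamma,
 \qquad \xi_\Gamma\in\beta_\Gamma(u_\Gamma),\label{P2}
\end{gather}
where $\Delta_\Gamma$ is the Laplace--Beltrami operator and $\dn$ is the outward
normal derivative. The order parameter $u_\Gamma$ and the chemical potential
$\mu_\Gamma$ are the traces of functions $u$ and $\mu$ which satisfy, in
$Q:=\Omega\times(0,T)$,
\begin{gather}
 -\Delta\mu=0,\label{P3}\\
 \tau\partial_tu-\Delta u+\xi+\pi(u)=f,\qquad\xi\in\beta(u).\label{P4}
\end{gather}
Problem (P) consists of these relations and the initial conditions
\begin{equation}
 u(0)=u_0\quad\text{in }\Omega,\qquad
 u_\Gamma(0)=u_{0\Gamma}\quad\text{on }\Gamma.\label{P5}
\end{equation}
The graphs $\beta,\beta_\Gamma$ are maximal monotone and the functions
$\pi,\pi_\Gamma$ are Lipschitz continuous. This covers the quartic, logarithmic
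and double obstacle potentials.

The well-posedness of (P) is due to Colli and Fukao \cite{CF20}. They
approximate (P) by a bulk--surface Cahn--Hilliard system with two parameters.
Strong solutions of that system are supplied by \cite{CF15}, which rests on the
theory of doubly nonlinear evolution equations \cite{CV90}. The sources and the
initial data have to be smoothed at prescribed rates, and the parameters are
then removed one after the other. We know of no other proof of the theorem; the
recent asymptotic study \cite{CF25} quotes it as its starting point. Related
systems have been solved by combining the Yosida regularization with a Galerkin
scheme \cite{CC13}, with viscosity and time discretization \cite{CFW20}, or with
viscosity and the abstract theory of \cite{CV90}, as in \cite{CFL26}. A gradient
flow approach for regular potentials is developed in \cite{GK20}.

Our proof rests on one observation. Replace the graphs by their Yosida
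approximations of parameter $\lambda$, and let the linear spatial operators in
\eqref{P2} and \eqref{P4} act on
\[
 v:=u+\lambda^2\partial_tu
\]
instead of $u$. The problem becomes a Lipschitz ordinary differential equation
in the energy space. It can be solved with the original data, and $\partial_tu$
is an admissible test function. The added term seems to spoil the $L^2$ estimate
of the monotone nonlinearities, since the Laplacian and $\beta_\lambda$ now act
on different functions. However, $\beta_\lambda$ has Lipschitz constant
$1/\lambda$, whence
\[
 |\beta_\lambda(v)-\beta_\lambda(u)|\le\lambda|\partial_tu|,
\]
and the energy identity bounds the right-hand side in $L^2$, both in the bulk
and on the boundary. We may therefore treat $v$ as the solution of a stationary
monotone problem at each time.

Several ingredients come from earlier work. The added term is a
pseudo-parabolic regularization, a classical device (see \cite{ST70}). The
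operator $\bN$ below and the method for continuous dependence appear in
\cite{CF20}. Bounding the mean of the chemical potential by comparison with
constants is standard for constrained Cahn--Hilliard equations
(cf.\ \cite{BE91,KNP95}). The two test functions in Lemma~\ref{Lbeta} are those of
Calatroni and Colli \cite{CC13}. Our contribution is the approximation just
described, in which all the estimates can be made directly. From the literature
we use only textbook facts on Sobolev spaces, monotone graphs and linear elliptic
equations, and we state them where they are needed.

Section~2 contains the notion of solution and the theorems. In Section~3 we solve
the approximate problem and prove three estimates. Section~4 concludes the
proofs, and the Appendix records the linear elliptic regularity.

\section{Main results}

\subsection{Definition of the solution}

We keep the notation of \cite{CF20}. Thus $H,V,W$ stand for
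$L^2(\Omega),H^1(\Omega),H^2(\Omega)$, and $H_\Gamma,V_\Gamma,W_\Gamma$ for the
corresponding spaces on $\Gamma$. The norm of a space $X$ is $|\cdot|_X$, the
pairing of $V_\Gamma^*$ with $V_\Gamma$ is $\langle\cdot,\cdot\rangle$, and a
prime denotes the time derivative. Bold letters are pairs, as in
$\bz=(z,z_\Gamma)$, $\bs1=(1,1)$ and
$\bs\pi(\bz)=(\pi(z),\pi_\Gamma(z_\Gamma))$. We set
\begin{gather*}
 \bH:=H\times H_\Gamma,\qquad
 \bV:=\{\bz\in V\times V_\Gamma: z_{|_\Gamma}=z_\Gamma\},\qquad
 \bV_0:=\Bigl\{\bz\in\bV:\int_\Gamma z_\Gamma\,d\Gamma=0\Bigr\},\\
 a(\by,\bz):=\int_\Omega\nabla y\cdot\nabla z\,dx
 +\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma\,d\Gamma,
 \qquad \|\bz\|:=a(\bz,\bz)^{1/2}.
\end{gather*}

\begin{definition}\label{Dsol}
A solution of {\rm(P)} is a triplet
\[
 (\bu,\bmu,\bs\xi)\in L^\infty(0,T;\bV)\times L^2(0,T;\bV)\times L^2(0,T;\bH)
\]
such that
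\begin{gather*}
 u\in H^1(0,T;H)\cap C([0,T];V)\cap L^2(0,T;W),\\
 u_\Gamma\in H^1(0,T;V_\Gamma^*)\cap L^2(0,T;W_\Gamma),
\end{gather*}
the relations \eqref{P2}, \eqref{P4} and \eqref{P5} hold almost everywhere, and
\begin{equation}
 \langle u_\Gamma',z_\Gamma\rangle+a(\bmu,\bz)=0
 \quad\text{for all }\bz\in\bV,\ \text{a.e.\ in }(0,T).\label{W1}
\end{equation}
\end{definition}

Equation \eqref{W1} is the weak form of \eqref{P1} and \eqref{P3}. The choice
$\bz=\bs1$ shows that the mean of $u_\Gamma(t)$ is always equal to
$m_\Gamma:=|\Gamma|^{-1}\int_\Gamma u_{0\Gamma}\,d\Gamma$. By Green's formula, a
solution also satisfies, a.e.\ in $(0,T)$,
\begin{equation}
 \tau(u',z)_H+a(\bu,\bz)+(\bs\xi+\bs\pi(\bu)-\bs f,\bz)_\bH
 =(\mu_\Gamma,z_\Gamma)_{H_\Gamma}\quad\text{for all }\bz\in\bV.\label{W2}
\end{equation}

\subsection{Main theorems}

The hypotheses are those of \cite{CF20}. We write $\beta^\circ(r)$ for the
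element of least modulus of $\beta(r)$, and likewise for $\beta_\Gamma$.
\begin{enumerate}
\item[(A1)] $f\in L^2(0,T;H)$ and $f_\Gamma\in W^{1,1}(0,T;H_\Gamma)$.
\item[(A2)] $\bu_0=(u_0,u_{0\Gamma})\in\bV$.
\item[(A3)] $\beta=\partial\widehat\beta$ and
$\beta_\Gamma=\partial\widehat\beta_\Gamma$, where
$\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]$ are convex, lower
semicontinuous, and vanish at $0$.
\item[(A4)] $\pi,\pi_\Gamma:\R\to\R$ vanish at $0$ and are Lipschitz continuous,
with constants $L,L_\Gamma$.
\item[(A5)] $D(\beta_\Gamma)\subseteq D(\beta)$ and, for some $\varrho,c_0>0$,
\[
 |\beta^\circ(r)|\le\varrho|\beta_\Gamma^\circ(r)|+c_0
 \quad\text{for all }r\in D(\beta_\Gamma).
\]
\item[(A6)] $m_\Gamma\in\operatorname{int}D(\beta_\Gamma)$,
$\widehat\beta(u_0)\in L^1(\Omega)$ and
$\widehat\beta_\Gamma(u_{0\Gamma})\in L^1(\Gamma)$.
\end{enumerate}
Since (A5) persists when $\varrho$ is increased, we assume $\varrho\ge1$.

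\begin{theorem}\label{Texist}
If {\rm(A1)--(A6)} hold, then {\rm(P)} has a solution.
\end{theorem}

\begin{theorem}\label{Tdep}
Assume {\rm(A3)} and {\rm(A4)}. For $i=1,2$, let
$(\bu^{(i)},\bmu^{(i)},\bs\xi^{(i)})$ solve {\rm(P)} with data
$\bs f^{(i)},\bu_0^{(i)}$, where $u_{0\Gamma}^{(1)}$ and $u_{0\Gamma}^{(2)}$
have the same mean. Denote differences by a bar, as in
$\bar u=u^{(1)}-u^{(2)}$. Then, for all $t\in[0,T]$,
\begin{align}
 &|\bar u(t)|_H^2+|\bar u_\Gamma(t)|_{V_\Gamma^*}^2
 +\int_0^t\bigl(|\bar u|_V^2+|\bar u_\Gamma|_{V_\Gamma}^2\bigr)ds\notag\\
 &\qquad\le C\Bigl\{|\bar u_0|_H^2+|\bar u_{0\Gamma}|_{V_\Gamma^*}^2
 +\int_0^t\bigl(|\bar f|_{V^*}^2+|\bar f_\Gamma|_{V_\Gamma^*}^2\bigr)ds\Bigr\},
 \label{dep}
\end{align}
with $C$ depending only on $\Omega,T,\tau,L,L_\Gamma$. In particular, the
component $\bu$ of a solution is unique.
\end{theorem}

These are Theorems~2.1 and 2.2 in the arXiv version of \cite{CF20}. There the
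equality of the means is not listed in the second statement, but it is used in
the proof. Remark~\ref{Rmass} shows that it cannot be omitted.

\section{Approximate problem and uniform estimates}

In this section (A1)--(A6) are in force, $\lambda\in(0,1]$, and $C$ denotes
constants independent of $\lambda$ and of time. The Poincar\'e inequality and the
trace inequality $|z_{|_\Gamma}|_{H_\Gamma}^2\le C|z|_H|z|_V$ give, for
$\bz\in\bV$,
\begin{gather}
 |\bz|_\bV\le C\Bigl(\|\bz\|+\Bigl|\int_\Gamma z_\Gamma\,d\Gamma\Bigr|\Bigr),
 \label{poin}\\
 |\bz|_\bH^2\le C|z|_H|\bz|_\bV.\label{trace}
\end{gather}
In particular, $\bV_0$ is a Hilbert space with inner product $a$. For
$\eta\in V_\Gamma^*$ with $\langle\eta,1\rangle=0$, the Riesz theorem yields a
unique $\bN\eta\in\bV_0$ such that
\begin{equation}
 a(\bN\eta,\bz)=\langle\eta,z_\Gamma\rangle\quad\text{for all }\bz\in\bV;
 \label{N}
\end{equation}
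the identity extends from $\bV_0$ to $\bV$ because both sides vanish at
$\bz=\bs1$. Taking $\bz=\bN\eta$ for the upper bound, and using a bounded
extension operator $V_\Gamma\to\bV$ for the lower one, we get
\begin{equation}
 C^{-1}|\eta|_{V_\Gamma^*}\le\|\bN\eta\|\le C|\eta|_{V_\Gamma^*}.\label{Neq}
\end{equation}

\subsection{Moreau--Yosida regularization and the approximate problem}

Let $J_\lambda:=(I+\lambda\beta)^{-1}$,
$\beta_\lambda:=(I-J_\lambda)/\lambda$ and
$\widehat\beta_\lambda(r):=\int_0^r\beta_\lambda(s)\,ds$. Recall from
\cite[Chapter~II]{Bre73} that $\beta_\lambda$ is nondecreasing, has Lipschitz
constant $1/\lambda$, and satisfies
\[
 \beta_\lambda(0)=0,\qquad\beta_\lambda(r)\in\beta(J_\lambda r),\qquad
 0\le\widehat\beta_\lambda\le\widehat\beta.
\]
We define $J_{\Gamma,\lambda}$, $\beta_{\Gamma,\lambda}$ and
$\widehat\beta_{\Gamma,\lambda}$ from $\beta_\Gamma$ in the same way, and put
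$\bs\beta_\lambda(\bz):=(\beta_\lambda(z),\beta_{\Gamma,\lambda}(z_\Gamma))$.
The next inequality is known (\cite[Lemma~4.4]{CC13}, \cite[Lemma~A.1]{CF20b});
we include a proof.

\begin{lemma}\label{Ldom}
For all $r\in\R$ we have
$|\beta_\lambda(r)|\le\varrho|\beta_{\Gamma,\lambda}(r)|+c_0$.
\end{lemma}

\begin{proof}
By symmetry let $r\ge0$, so that $\beta_\lambda(r)$ and
$\beta_{\Gamma,\lambda}(r)$ are nonnegative. Put $x:=J_\lambda r$ and
$y:=J_{\Gamma,\lambda}r\in D(\beta_\Gamma)$. If $x\ge y$, then
$\beta_\lambda(r)\le\beta_{\Gamma,\lambda}(r)$ by definition. If $x<y$, the
monotonicity of $\beta$ and (A5) give
$\beta_\lambda(r)\le\beta^\circ(y)\le\varrho|\beta_\Gamma^\circ(y)|+c_0
\le\varrho\beta_{\Gamma,\lambda}(r)+c_0$.
\end{proof}

\begin{proposition}\label{Papp}
There exist $\bu_\lambda\in H^1(0,T;\bV)$ and $\bmu_\lambda\in L^2(0,T;\bV)$
such that $\bu_\lambda(0)=\bu_0$ and, a.e.\ in $(0,T)$ and for all $\bz\in\bV$,
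\begin{gather}
 (u_{\Gamma,\lambda}',z_\Gamma)_{H_\Gamma}+a(\bmu_\lambda,\bz)=0,\label{ap1}\\
 \tau(u_\lambda',z)_H+a(\bu_\lambda+\lambda^2\bu_\lambda',\bz)
 +\bigl(\bs\beta_\lambda(\bu_\lambda)+\bs\pi(\bu_\lambda)-\bs f,\bz\bigr)_\bH
 =(\mu_{\Gamma,\lambda},z_\Gamma)_{H_\Gamma}.\label{ap2}
\end{gather}
Moreover, $\bu_\lambda-\bu_0$ takes values in $\bV_0$, and
$\bmu_\lambda=\omega_\lambda\bs1-\bN u_{\Gamma,\lambda}'$ with
$\omega_\lambda\in L^2(0,T)$.
\end{proposition}

\begin{proof}
The form
\[
 b(\by,\bz):=\lambda^2a(\by,\bz)+\tau(y,z)_H+a(\bN y_\Gamma,\bN z_\Gamma)
\]
is an inner product on $\bV_0$ equivalent to $a$. We look for
$\bu_\lambda=\bu_0+\bs w$, with $\bs w(t)\in\bV_0$ and $\bs w(0)=\bs0$, such that
\begin{equation}
 b(\bs w',\bz)=-a(\bu_\lambda,\bz)
 -\bigl(\bs\beta_\lambda(\bu_\lambda)+\bs\pi(\bu_\lambda)-\bs f,\bz\bigr)_\bH
 \quad\text{for all }\bz\in\bV_0.\label{ode}
\end{equation}
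By the Riesz theorem, \eqref{ode} reads $\bs w'=F(\bs w)+G(t)$, where
$F:\bV_0\to\bV_0$ is globally Lipschitz continuous and $G\in L^2(0,T;\bV_0)$.
Picard iteration gives a solution $\bs w\in H^1(0,T;\bV_0)$. Define
\[
 \omega_\lambda:=\frac1{|\Gamma|}\Bigl\{\tau(u_\lambda',1)_H
 +\bigl(\bs\beta_\lambda(\bu_\lambda)+\bs\pi(\bu_\lambda)-\bs f,\bs1\bigr)_\bH\Bigr\},
 \qquad\bmu_\lambda:=\omega_\lambda\bs1-\bN u_{\Gamma,\lambda}'.
\]
Then \eqref{ap1} follows from \eqref{N}, and \eqref{ap2} holds for $\bz=\bs1$.
For $\bz\in\bV_0$ we have
$(\mu_{\Gamma,\lambda},z_\Gamma)_{H_\Gamma}=a(\bN z_\Gamma,\bmu_\lambda)
=-a(\bN u_{\Gamma,\lambda}',\bN z_\Gamma)$, so \eqref{ap2} coincides with
\eqref{ode}. Since $\bV=\bV_0\oplus\R\bs1$, the proof is complete.
\end{proof}

\subsection{A priori estimates}

In the proofs of this subsection we write $\bu,\bmu,\omega$ for
$\bu_\lambda,\bmu_\lambda,\omega_\lambda$.

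\begin{lemma}\label{Len}
We have
\[
 \max_{[0,T]}|\bu_\lambda|_\bV^2+\int_0^T\Bigl(|u_\lambda'|_H^2
 +|u_{\Gamma,\lambda}'|_{V_\Gamma^*}^2+\lambda^2|\bu_\lambda'|_\bV^2
 +\|\bmu_\lambda\|^2\Bigr)dt\le C.
\]
\end{lemma}

\begin{proof}
Let $\widehat\pi,\widehat\pi_\Gamma$ be the primitives of $\pi,\pi_\Gamma$ which
vanish at $0$. The functionals
\[
 B_\lambda(\bz):=\int_\Omega\widehat\beta_\lambda(z)\,dx
 +\int_\Gamma\widehat\beta_{\Gamma,\lambda}(z_\Gamma)\,d\Gamma,\qquad
 \Pi(\bz):=\int_\Omega\widehat\pi(z)\,dx
 +\int_\Gamma\widehat\pi_\Gamma(z_\Gamma)\,d\Gamma
\]
are of class $C^1$ on $\bH$, with Lipschitz gradients $\bs\beta_\lambda$ and
$\bs\pi$. Since $u_\Gamma$ has mean $m_\Gamma$, \eqref{poin} gives
$|\bu|_\bV\le C(1+\|\bu\|)$. As $f_\Gamma\in C([0,T];H_\Gamma)$, it follows from
(A4), \eqref{trace} and Young's inequality that
\[
 1+|\Pi(\bu)|+|(f_\Gamma,u_\Gamma)_{H_\Gamma}|\le C(1+|\bu|_\bH^2)
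 \le\tfrac14\|\bu\|^2+K(1+|u|_H^2)
\]
for some $K$ independent of $\lambda$ and $t$. Hence the absolutely continuous
function
\[
 E:=\tfrac12\|\bu\|^2+B_\lambda(\bu)+\Pi(\bu)
 -(f_\Gamma,u_\Gamma)_{H_\Gamma}+K(1+|u|_H^2)
\]
satisfies $E\ge1+\frac14\|\bu\|^2\ge C^{-1}(1+|\bu|_\bV^2)$. Also, $E(0)\le C$
by (A2) and (A6). Taking $\bz=\bmu$ in \eqref{ap1} and $\bz=\bu'$ in
\eqref{ap2}, we obtain
\begin{align*}
 E'+\tau|u'|_H^2+\lambda^2\|\bu'\|^2+\|\bmu\|^2
 &=(f+2Ku,u')_H-(f_\Gamma',u_\Gamma)_{H_\Gamma}\\
 &\le\frac\tau2|u'|_H^2+C\bigl(1+|f|_H^2+|f_\Gamma'|_{H_\Gamma}\bigr)E.
\end{align*}
The coefficient of $E$ is integrable by (A1), so Gronwall's lemma applies. To
conclude, note that $|\bu'|_\bV\le C\|\bu'\|$ because $\bu'\in\bV_0$, and that
$|u_\Gamma'|_{V_\Gamma^*}\le C\|\bN u_\Gamma'\|=C\|\bmu\|$ by \eqref{Neq}.
\end{proof}

\begin{lemma}\label{Lmu}
We have $|\bmu_\lambda|_{L^2(0,T;\bV)}\le C$.
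\end{lemma}

\begin{proof}
By \eqref{poin}, $|\bmu-\omega\bs1|_\bV\le C\|\bmu\|$, so it suffices to bound
$\omega$ in $L^2(0,T)$. By (A5) and (A6), there is $\delta>0$ such that
$k_\pm:=m_\Gamma\pm\delta\in D(\beta_\Gamma)\subseteq D(\beta)$. Let
$\bz:=k_\pm\bs1-\bu$. Then $|\bz|_\bV\le C$ by Lemma~\ref{Len},
$\int_\Gamma z_\Gamma\,d\Gamma=\pm\delta|\Gamma|$, and by convexity
\[
 (\bs\beta_\lambda(\bu),\bz)_\bH\le B_\lambda(k_\pm\bs1)-B_\lambda(\bu)
 \le|\Omega|\widehat\beta(k_\pm)+|\Gamma|\widehat\beta_\Gamma(k_\pm)\le C.
\]
Therefore \eqref{ap2} gives, for both signs,
\[
 \pm\delta|\Gamma|\omega
 =(\mu_\Gamma,z_\Gamma)_{H_\Gamma}-(\mu_\Gamma-\omega,z_\Gamma)_{H_\Gamma}
 \le C\bigl(1+|u'|_H+\lambda^2\|\bu'\|+|\bs f|_\bH+\|\bmu\|\bigr).
\]
The right-hand side is bounded in $L^2(0,T)$ by Lemma~\ref{Len}.
\end{proof}

The last estimate is the reason for choosing the coefficient $\lambda^2$ in
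\eqref{ap2}.

\begin{lemma}\label{Lbeta}
We have $|\bs\beta_\lambda(\bu_\lambda)|_{L^2(0,T;\bH)}\le C$.
\end{lemma}

\begin{proof}
Put $\bv:=\bu+\lambda^2\bu'$. By Lemma~\ref{Len}, $\bv$ is bounded in
$L^2(0,T;\bV)$ and
\begin{equation}
 |\bs\beta_\lambda(\bv)-\bs\beta_\lambda(\bu)|_{L^2(0,T;\bH)}
 \le\lambda|\bu'|_{L^2(0,T;\bH)}\le C.\label{shift}
\end{equation}
We rewrite \eqref{ap2} as
\begin{equation}
 a(\bv,\bz)+(\bs\beta_\lambda(\bv),\bz)_\bH=(\bs h,\bz)_\bH
 \quad\text{for all }\bz\in\bV,\label{stat}
\end{equation}
where
\[
 \bs h:=\bs f-\bs\pi(\bu)+(-\tau u',\mu_\Gamma)
 +\bs\beta_\lambda(\bv)-\bs\beta_\lambda(\bu)
\]
is bounded in $L^2(0,T;\bH)$ by \eqref{shift} and Lemmas~\ref{Len} and
\ref{Lmu}.

Fix a time at which \eqref{stat} holds, and take
$\bz=(\beta_\lambda(v),\beta_\lambda(v_\Gamma))$, with the bulk nonlinearity in
both components. Since $\beta_\lambda$ is Lipschitz continuous and
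nondecreasing, $\bz\in\bV$ and $a(\bv,\bz)\ge0$. The product
$\beta_{\Gamma,\lambda}\beta_\lambda$ is nonnegative, so Lemma~\ref{Ldom} gives
$\varrho\beta_{\Gamma,\lambda}\beta_\lambda\ge|\beta_\lambda|^2-c_0|\beta_\lambda|$
on $\R$. Thus
\[
 |\beta_\lambda(v)|_H^2+\frac1\varrho|\beta_\lambda(v_\Gamma)|_{H_\Gamma}^2
 \le|h|_H|\beta_\lambda(v)|_H
 +\bigl(|h_\Gamma|_{H_\Gamma}+C\bigr)|\beta_\lambda(v_\Gamma)|_{H_\Gamma},
\]
and Young's inequality yields
\begin{equation}
 |\beta_\lambda(v)|_H\le C(1+|\bs h|_\bH).\label{bulk}
\end{equation}
Next, apply Lemma~A of the Appendix to \eqref{stat}, with
$\bs g=\bs h-\bs\beta_\lambda(\bv)$. In view of \eqref{bulk}, it gives
\[
 -\Delta_\Gamma v_\Gamma+\beta_{\Gamma,\lambda}(v_\Gamma)=h_\Gamma-\dn v,
 \qquad|\dn v|_{H_\Gamma}\le C(1+|\bs h|_\bH+|\bv|_\bV).
\]
Multiply this equation by $\beta_{\Gamma,\lambda}(v_\Gamma)$ and integrate over
$\Gamma$. The contribution of $-\Delta_\Gamma v_\Gamma$ is nonnegative, so
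\begin{equation}
 |\beta_{\Gamma,\lambda}(v_\Gamma)|_{H_\Gamma}\le|h_\Gamma-\dn v|_{H_\Gamma}
 \le C(1+|\bs h|_\bH+|\bv|_\bV).\label{surf}
\end{equation}
By \eqref{bulk} and \eqref{surf}, $\bs\beta_\lambda(\bv)$ is bounded in
$L^2(0,T;\bH)$. By \eqref{shift}, so is $\bs\beta_\lambda(\bu)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{Texist}}

By Lemma~\ref{Len}, the functions $\bu_\lambda$ take values in a fixed bounded
subset of $\bV$, which is relatively compact in $\bH$. They are equicontinuous
in $\bH$, since \eqref{trace} and the same lemma give
\[
 |\bu_\lambda(t)-\bu_\lambda(s)|_\bH^2\le C|u_\lambda(t)-u_\lambda(s)|_H
 \le C|t-s|^{1/2}.
\]
By Ascoli's theorem and Lemmas~\ref{Len}--\ref{Lbeta}, there is a sequence
$\lambda\searrow0$ along which
\begin{align*}
 \bu_\lambda&\to\bu
 &&\text{strongly in }C([0,T];\bH),\ \text{weakly star in }L^\infty(0,T;\bV),\\
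 \bu_\lambda'&\to\bu'&&\text{weakly in }L^2(0,T;H\times V_\Gamma^*),\\
 \lambda^2\bu_\lambda'&\to\bs0&&\text{strongly in }L^2(0,T;\bV),\\
 \bmu_\lambda&\to\bmu&&\text{weakly in }L^2(0,T;\bV),\\
 \bs\beta_\lambda(\bu_\lambda)&\to\bs\xi&&\text{weakly in }L^2(0,T;\bH).
\end{align*}
In particular, \eqref{P5} holds and $\bs\pi(\bu_\lambda)\to\bs\pi(\bu)$ in
$C([0,T];\bH)$. Testing \eqref{ap1} and \eqref{ap2} with
$\bz\in L^2(0,T;\bV)$, integrating in time and passing to the limit, we obtain
\eqref{W1} and \eqref{W2}.

Moreover, $J_\lambda u_\lambda=u_\lambda-\lambda\beta_\lambda(u_\lambda)\to u$
strongly in $L^2(Q)$, and $\beta_\lambda(u_\lambda)\in\beta(J_\lambda u_\lambda)$.
The operator induced by $\beta$ on $L^2(Q)$ is maximal monotone, so its graph is
closed under strong convergence of the arguments and weak convergence of the
values \cite[Chapter~II]{Bre73}. Hence $\xi\in\beta(u)$ a.e.\ in $Q$. The same
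argument gives $\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$ a.e.\ on $\Sigma$.

Finally, \eqref{W2} says that $a(\bu,\bz)=(\bs g,\bz)_\bH$ for all $\bz\in\bV$,
where
\[
 \bs g:=\bs f-\bs\pi(\bu)-\bs\xi+(-\tau u',\mu_\Gamma)\in L^2(0,T;\bH).
\]
Lemma~A shows that $u\in L^2(0,T;W)$, that $u_\Gamma\in L^2(0,T;W_\Gamma)$, and
that the equations in \eqref{P2} and \eqref{P4} hold almost everywhere. The last
requirement of Definition~\ref{Dsol} follows from the embedding
$H^1(0,T;H)\cap L^2(0,T;W)\subset C([0,T];V)$
\cite[Chapter~1, Theorems~3.1 and 9.6]{LM72}. \qed

\subsection{Proof of Theorem~\ref{Tdep}}

By conservation of mass, $\bar u_\Gamma$ has mean zero at all times. Thus
$\bar\bu\in\bV_0$ a.e.\ in $(0,T)$, and $\by:=\bN\bar u_\Gamma$ belongs to
$H^1(0,T;\bV_0)$. From \eqref{N} and \eqref{W1} we get
\begin{gather*}
 (\bar\mu_\Gamma,\bar u_\Gamma)_{H_\Gamma}=a(\by,\bar\bmu)
 =-\langle\bar u_\Gamma',y_\Gamma\rangle=-a(\by',\by),\\
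 |\bar u_\Gamma|_{H_\Gamma}^2=a(\by,\bar\bu)\le\|\by\|\,\|\bar\bu\|.
\end{gather*}
Subtract the two equations \eqref{W2} and take $\bz=\bar\bu$. Since
$(\bar{\bs\xi},\bar\bu)_\bH\ge0$ by monotonicity, and
$|\bar\bu|_\bV\le C\|\bar\bu\|$ by \eqref{poin}, we find
\[
 \frac12\frac d{dt}\bigl(\tau|\bar u|_H^2+\|\by\|^2\bigr)+\|\bar\bu\|^2
 \le L|\bar u|_H^2+\bigl(L_\Gamma\|\by\|+C|\bar f|_{V^*}
 +C|\bar f_\Gamma|_{V_\Gamma^*}\bigr)\|\bar\bu\|.
\]
Young's inequality, Gronwall's lemma and \eqref{Neq} now give \eqref{dep}. \qed

\begin{remark}\label{Rmass}
Estimate \eqref{dep} can fail when the means differ. Let $\Omega$ be the unit
disc, with polar coordinates $(r,\theta)$. Take $\beta=\pi=\pi_\Gamma=0$, let
$\beta_\Gamma$ be the subdifferential of the indicator function of
$[0,+\infty)$, and put $f=0$, $f_\Gamma=(n+n^2)\cos n\theta$. These sources
admit the two stationary solutions
\begin{align*}
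 u^{(1)}&=1+r^n\cos n\theta,&\mu^{(1)}&=0,&\bs\xi^{(1)}&=\bs0,\\
 u^{(2)}&=0,&\mu^{(2)}&=-n-n^2,&\bs\xi^{(2)}&=(0,f_\Gamma-n-n^2).
\end{align*}
As $n\to\infty$, the right-hand side of \eqref{dep} stays bounded, whereas
$|\bar u_\Gamma|_{V_\Gamma}\to\infty$.
\end{remark}

\section*{Appendix}

We use three classical linear results.
\begin{enumerate}
\item[(E1)] Let $v\in V$ satisfy $\Delta v\in H$ and $v_{|_\Gamma}\in V_\Gamma$.
Then $\dn v$, defined by Green's formula, belongs to $H_\Gamma$, and
$|\dn v|_{H_\Gamma}\le C(|\Delta v|_H+|v|_V+|v_{|_\Gamma}|_{V_\Gamma})$.
\item[(E2)] If $v_\Gamma\in V_\Gamma$ and $\Delta_\Gamma v_\Gamma\in H_\Gamma$,
then $v_\Gamma\in W_\Gamma$ and
$|v_\Gamma|_{W_\Gamma}\le C(|\Delta_\Gamma v_\Gamma|_{H_\Gamma}+|v_\Gamma|_{V_\Gamma})$.
\item[(E3)] If $v\in V$, $\Delta v\in H$ and $v_{|_\Gamma}\in H^{3/2}(\Gamma)$,
then $v\in W$ and $|v|_W\le C(|\Delta v|_H+|v_{|_\Gamma}|_{H^{3/2}(\Gamma)})$.
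\end{enumerate}
The first is the Rellich--Ne\v cas estimate; see \cite[Theorem~4.24]{McL00} or
\cite[Theorems~2.27 and 3.2]{BG87}. The second is interior $H^2$ regularity,
applied in local charts of $\Gamma$, and the third is $H^2$ regularity for the
Dirichlet problem; see \cite[Chapter~4]{McL00}. They combine in the following
well-known way.

\begin{lemmaA}
Let $\bv\in\bV$ and $\bs g\in\bH$ satisfy $a(\bv,\bz)=(\bs g,\bz)_\bH$ for all
$\bz\in\bV$. Then $\bv\in W\times W_\Gamma$,
\[
 -\Delta v=g\quad\text{a.e.\ in }\Omega,\qquad
 \dn v-\Delta_\Gamma v_\Gamma=g_\Gamma\quad\text{a.e.\ on }\Gamma,
\]
and, with $C$ depending only on $\Omega$,
\[
 |\dn v|_{H_\Gamma}\le C(|g|_H+|\bv|_\bV),\qquad
 |v|_W+|v_\Gamma|_{W_\Gamma}\le C(|\bs g|_\bH+|\bv|_\bV).
\]
\end{lemmaA}

\begin{proof}
Test functions $(z,0)$ with $z\in C_c^\infty(\Omega)$ give $-\Delta v=g$. Hence
(E1) yields the first estimate, which involves only the bulk component of
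$\bs g$. Every $z_\Gamma\in V_\Gamma$ is the trace of an element of $V$, so
Green's formula reduces the hypothesis to the weak form of
$-\Delta_\Gamma v_\Gamma=g_\Gamma-\dn v$. The right-hand side lies in
$H_\Gamma$. Applying (E2) and then (E3), we obtain the regularity and the second
estimate.
\end{proof}

\end{document}
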